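\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sh}{\mathcal S}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sP}{\mathsf P}
\newcommand{\sI}{\mathsf I}
\newcommand{\sG}{\mathsf G}
\newcommand{\st}{\mathsf t}

\title{Bethe Ansatz for the Quantum $\alpha$-Szeg\H{o} Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
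The cubic Szeg\H{o} equation of G\'erard--Grellier remains integrable after Xu's linear perturbation of strength $\alpha$, but the obvious quantizations of its conserved quantities fail to commute already at $\alpha=0$. For every real $\alpha$, we (1) quantize both hierarchies of conserved quantities to commuting operators with simple joint spectrum, (2) decompose the bosonic Fock space into cyclic subspaces generated from Jack polynomials and indexed by Rogers--Ramanujan partitions, and (3) show that every energy level is the sum of the roots of a polynomial solution of a Baxter equation. For $\alpha>0$ the roots are real, they minimize a strictly convex function, and the Bethe vectors form an orthogonal basis. The proof rests on Yangian relations for a $2\times2$ matrix of resolvent entries of a quantum Lax operator.
\end{abstract}

\section{Introduction and statement of results}

G\'erard--Grellier \cite{GG1,GG2} introduced the cubic Szeg\H{o} equation and solved it with Hankel operators. Xu \cite{Xu1,Xu2} found a deformation, the $\alpha$-Szeg\H{o} equation, which is still integrable and has solutions with exponentially growing Sobolev norms when $\alpha>0$. Its canonical quantization is a Hamiltonian $H_\alpha$ for interacting bosons. Evnin--Piensuk \cite{EP} observed that $H_0$ has integer eigenvalues, a phenomenon studied by De Clerck--Evnin \cite{DE1,DE2}. Deformations of $H_0$ serve as model integrable systems in \cite{CDEP}. However, the classical conserved quantities do not survive any obvious ordering prescription, and their quantization is posed as an open question in \cite{DE1}, even for $\alpha=0$. To our knowledge, for $\alpha\ne0$ neither a commuting hierarchy nor a description of the spectrum was known.

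We prove that $H_\alpha$ is integrable for all real $\alpha$, and we diagonalize it. The result is Theorem~\ref{main} below.

\subsection{The classical equation}

Let $u=\sum_{n\ge0}u_ne^{in\theta}$, and let $\Pi$ be the projection onto non-negative frequencies. The $\alpha$-Szeg\H{o} equation is $i\dot u=\Pi(|u|^2u)+\alpha u_0$. The squares of the Hankel operator and the shifted Hankel operator of $u$ have matrices
\[
L(u)_{nl}=\sum_{k\ge0}u_{n+k}\overline{u}_{l+k},\qquad K(u)_{nl}=\sum_{k\ge1}u_{n+k}\overline{u}_{l+k},\qquad n,l\ge0 .
\]
With $e_0=(1,0,0,\dots)$, the two hierarchies of conserved quantities in \cite{Xu2} are
\begin{equation}\label{classical}
I_n(u)=\langle u,K(u)^nu\rangle-\alpha\langle e_0,K(u)^ne_0\rangle,\qquad G_n(u)=\operatorname{tr}K(u)^n .
\end{equation}

\subsection{The quantum Hamiltonian and its Lax operator}

Let $\F=\C[a_0^\dagger,a_1^\dagger,\dots]$ be the Fock space of the relations $[a_n,a_l^\dagger]=\delta_{nl}$. Its inner product is linear in the second entry. Put $N=\sum a_n^\dagger a_n$ and $M=\sum n\,a_n^\dagger a_n$. The dimension of the joint eigenspace $\F_{N,M}$ is the number of partitions of $M$ with at most $N$ parts. For $\alpha\in\R$, each $\F_{N,M}$ is preserved by
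\[
H_\alpha=\frac12\sum_{n+m=k+l}a_n^\dagger a_m^\dagger a_ka_l+\alpha\,a_0^\dagger a_0 .
\]

Let $W$ be the span of orthonormal vectors $e_0,e_1,\dots$. The quantum Lax operator $\K$ on $\F\otimes W$ is the matrix with entries
\begin{equation}\label{Kdef}
\K_{nl}=n\,\delta_{nl}+\sum_{k\ge1}a_{l+k}^\dagger a_{n+k}.
\end{equation}
It is symmetric, and it preserves $N$ and the sum of $M$ and the index in $W$. Hence it is a direct sum of finite Hermitian matrices, and $R(z)=(z-\K)^{-1}$ is rational in $z$ on each vector. Define $v_1,v_2\colon\F\to\F\otimes W$ by
\[
v_1\psi=\sum_n a_n\psi\otimes e_n,\qquad v_2\psi=\psi\otimes e_0 ,
\]
and define four operators on $\F$ by
\[
\sA(z)=1-v_1^\dagger R(z)v_1,\quad \sB(z)=v_1^\dagger R(z)v_2,\quad \sC(z)=v_2^\dagger R(z)v_1,\quad \sD(z)=v_2^\dagger R(z)v_2 .
\]
All four preserve $M$. The operator $\sB$ raises $N$ by one, $\sC$ lowers it by one, and $\sA,\sD$ preserve it. Let $\sA^{(s)}(z)$ be obtained from $\sA(z)$ by replacing each $a_k,a_k^\dagger$ with $a_{k+s},a_{k+s}^\dagger$. It is the identity on $\F_{N,M}$ when $s>M$.

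\begin{Definition}
The quantum hierarchies $\sI_n$ and $\sG_n$ are defined by the expansions at $z=\infty$ of
\begin{gather*}
\st(z)=\sA(z)+\alpha\sD(z)=1-\sum_{n\ge0}\sI_nz^{-n-1},\\
\sP(z)=\sA^{(1)}(z)\sA^{(2)}(z)\sA^{(3)}(z)\cdots=\exp\Big(-\sum_{n\ge1}\frac{\sG_n}{n}z^{-n}\Big).
\end{gather*}
\end{Definition}

We say that an operator has \emph{order} $k$ if it is a sum of normally ordered monomials with $i$ factors $\alpha$, $j$ creation operators and $j$ annihilation operators, where $i+j\le k$. Its \emph{symbol} is the part with $i+j=k$, with $a_n,a_n^\dagger$ replaced by $u_n,\overline u_n$.

\subsection{Gapped partitions and Jack polynomials}

A \emph{gapped partition} is a sequence of integers $0<\sigma_1<\dots<\sigma_r$ with $\sigma_{j+1}-\sigma_j\ge2$. We allow $r=0$ and write $|\sigma|=\sum\sigma_j$. These are the partitions in the first Rogers--Ramanujan identity. Put
\[
p_\sigma(z)=z\prod_{j=1}^r(z-\sigma_j),\qquad f_\sigma(z)=z\prod_{j=1}^r(z-\sigma_j-1),\qquad g_\sigma(z)=\prod_{j=1}^r(z-\sigma_j+1).
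\]
The \emph{windows} of $\sigma$ are the $r+1$ open intervals
\[
(0,\sigma_1-1),\quad(\sigma_1+1,\sigma_2-1),\quad\dots,\quad(\sigma_r+1,\infty),
\]
with the single window $(0,\infty)$ if $r=0$. Denote their left endpoints by $s_0,\dots,s_r$ and their lengths by $w_0,\dots,w_r$. A \emph{filling} of size $m$ is a list of integers $0\le m_j\le w_j$ with sum $m$.

We identify $W^{\otimes N}$ with $\C[x_1,\dots,x_N]$, so that monomials are orthonormal. The $N$-particle part of $\F$ is then the space of symmetric polynomials. Write $\Delta=\prod_{i<j}(x_i-x_j)$, and let $P_\lambda$ be the monic Jack polynomial with Jack parameter $1/2$ in the convention of \cite{Mac}.

\begin{Definition}
Given $\sigma$, define a partition $\lambda$ by $\sigma_j=\lambda_{r+1-j}+2j-1$. Set
\begin{gather*}
\Omega_\sigma=x_1\cdots x_r\,\Delta^2P_\lambda(x_1,\dots,x_r)\in\F_{r,|\sigma|},\\
\Psi_\sigma(y_1,\dots,y_m)=\prod_{i=1}^m\big(p_\sigma(y_i)\sB(y_i)\big)\,\Omega_\sigma .
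\end{gather*}
We will see that $\Psi_\sigma$ is a symmetric polynomial in the $y_i$. Let $\F_\sigma^m\subset\F_{r+m,|\sigma|}$ be the span of its values. This space does not depend on $\alpha$.
\end{Definition}

\subsection{Spectral theorem for the quantum $\alpha$-Szeg\H{o} Hamiltonian}

\begin{Theorem}[main result]\label{main}
Let $\alpha\in\R$.
\begin{enumerate}
\item[$(1)$] The operators $\sI_n$ and $\sG_n$ are symmetric, they all commute, and their joint spectrum on $\F$ is simple. They have orders $n+1$ and $n$, and their symbols are the functions \eqref{classical}. The first of them are $\sG_1=M$ and
\begin{equation}\label{first}
\sI_0=N-\alpha,\qquad \sI_1=H_\alpha+M-\tbinom N2-\alpha N .
\end{equation}

\item[$(2)$] There is an orthogonal decomposition $\F=\bigoplus_{\sigma,m}\F_\sigma^m$, and $\dim\F_\sigma^m$ is the number of fillings of size $m$. The operator $\sG_n$ acts on $\F^m_\sigma$ by the scalar $\sum_j\sigma_j^n$. The space $\F_\sigma^m$ is the cyclic subspace generated by $(a_0^\dagger)^m\Omega_\sigma$ under the operators $\sI_n$.

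\item[$(3)$] On each joint eigenvector in $\F_\sigma^m$, the eigenvalue of $\st(z)$ is $\tau(z)/p_\sigma(z)$ for a polynomial $\tau$. There is a unique polynomial $Q(z)=\prod_{i=1}^m(z-y_i)$ with
\begin{equation}\label{baxter}
\tau(z)Q(z)=f_\sigma(z)Q(z-1)+\alpha\,g_\sigma(z)Q(z+1),
\end{equation}
and the eigenvalue of $H_\alpha$ is
\begin{equation}\label{energy}
E=y_1+\dots+y_m .
\end{equation}
Conversely, suppose polynomials $\tau$ and $Q=\prod_{i=1}^m(z-y_i)$ satisfy \eqref{baxter}, and $Q(\sigma_j-1)\neq0$ for all $j$. Then $\Psi_\sigma(y)$ is a non-zero joint eigenvector with eigenvalue $\tau/p_\sigma$. These vectors form a basis of $\F^m_\sigma$ for all $\alpha\ge0$, and for all but finitely many $\alpha<0$.

\item[$(4)$] Let $\alpha>0$. For each filling $(m_0,\dots,m_r)$, the Bethe equations
\begin{equation}\label{bethe}
y_i\prod_{j=1}^r\frac{y_i-\sigma_j-1}{y_i-\sigma_j+1}\prod_{k\ne i}\frac{y_i-y_k-1}{y_i-y_k+1}=\alpha,\qquad i=1,\dots,m,
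\end{equation}
have exactly one real solution with $y_{i+1}-y_i>1$ and with $m_j$ of the $y_i$ in the $j$-th window for each $j$. The vectors $\Psi_\sigma(y)$ for these solutions form an orthogonal eigenbasis of $\F$.
\end{enumerate}
\end{Theorem}

For example, take $N=M=2$. In the orthonormal basis $a_0^\dagger a_2^\dagger$, $(a_1^\dagger)^2/\sqrt2$ we have
\[
H_\alpha=\begin{bmatrix}2+\alpha&\sqrt2\\ \sqrt2&1\end{bmatrix}.
\]
The only gapped partition of $2$ is $\sigma=(2)$, so $m=1$ and \eqref{bethe} reads $y(y-3)=\alpha(y-1)$. This is the characteristic equation of the matrix. For $\alpha>0$ it has one root in each of the windows $(0,1)$ and $(3,\infty)$.

\subsection{Organization of the paper}

Section~\ref{review} states the three known results that we use. Section~\ref{proofs} proves Theorem~\ref{main}, apart from one computation given in Appendix~\ref{app}. Section~\ref{examples} works out special cases. Section~\ref{comments} discusses related work and what remains open.

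\section{Review of three known results}\label{review}

Let $\pi_{ij}$ be the operator exchanging $x_i$ and $x_j$, and write $\partial_i=\partial/\partial x_i$. The first result concerns Cherednik operators and antisymmetric Jack polynomials.

\begin{Theorem}[\cite{Op,BF}]\label{jack}
On $\C[x_1,\dots,x_r]$, the operators
\[
\xi_i=x_i\partial_i+\sum_{j<i}\frac{x_i}{x_i-x_j}(1-\pi_{ij})+\sum_{j>i}\frac{x_j}{x_i-x_j}(1-\pi_{ij})+r-i
\]
commute. If $\lambda$ has at most $r$ parts and $\varphi$ is a symmetric polynomial, then $\Delta P_\lambda$ is an eigenvector of $\varphi(\xi_1,\dots,\xi_r)$. The eigenvalue is the value of $\varphi$ at the $r$ numbers $\lambda_i+2(r-i)$.
\end{Theorem}

The second is the centrality of the quantum determinant. Our indices are transposed relative to \cite{Mol}. The result follows from \eqref{rtt} alone and needs no normalization at $z=\infty$.

\begin{Theorem}[{\cite{KS}, \cite[Chapter 1]{Mol}}]\label{qdet}
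Let $T_{ij}(z)$, $i,j\in\{1,2\}$, be operators satisfying
\begin{equation}\label{rtt}
(z-y)[T_{ij}(z),T_{kl}(y)]=T_{il}(z)T_{kj}(y)-T_{il}(y)T_{kj}(z).
\end{equation}
Then
\[
T_{11}(z)T_{22}(z-1)-T_{12}(z)T_{21}(z-1)=T_{22}(z)T_{11}(z-1)-T_{21}(z)T_{12}(z-1),
\]
and this operator commutes with every $T_{ij}(y)$.
\end{Theorem}

The third is a refinement of Euler's partition theorem, given by Sylvester's bijection.

\begin{Theorem}[\cite{Bes}]\label{sylvester}
The number of partitions of $n$ into exactly $N$ odd parts equals the number of partitions of $n$ into distinct parts $\nu_1>\nu_2>\cdots$ with $\nu_1-\nu_2+\nu_3-\cdots=N$.
\end{Theorem}

\section{Proof of main result}\label{proofs}

When $\sigma$ is fixed we drop it from $p_\sigma,f_\sigma,g_\sigma,\Omega_\sigma,\Psi_\sigma$. Identities in the spectral variables are identities of rational functions.

\subsection{An exchange relation for the Lax operator}

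Define $t$ on $W\otimes W$ by $t(e_l\otimes e_m)=\sum_{0\le n<m}e_n\otimes e_{l+m-n}$. It is symmetric, and on polynomials it is given by
\begin{equation}\label{tpoly}
(t\varphi)(x_1,x_2)=\frac{x_2}{x_2-x_1}\big(\varphi(x_2,x_2)-\varphi(x_2,x_1)\big).
\end{equation}
On $\C[x_1,\dots,x_N]$ let $t_{ij}$ be $t$ acting in the variables $(x_i,x_j)$, and put
\[
\kappa_i=x_i\partial_i+\sum_{j\ne i}t_{ij}.
\]
Regard an $(N-1)$-particle element of $\F\otimes W$ as a polynomial symmetric in $x_2,\dots,x_N$, with $x_1$ the variable of $W$. By \eqref{Kdef}, $\K$ is then the restriction of $\kappa_1$. The map $v_1$ is $\sqrt N$ times the inclusion of the symmetric polynomials.

Let $h$ act on each homogeneous component of $W\otimes W$ as the matrix with all entries $1$. Then $H_0=\sum_{i<j}h_{ij}$ and
\begin{equation}\label{tth}
t_{12}+t_{21}+\pi_{12}=h_{12}.
\end{equation}
Indeed, the three terms send $e_l\otimes e_m$ to the sums of $e_n\otimes e_{l+m-n}$ over $n<m$, $n>m$ and $n=m$. It follows that $v_1^\dagger\K v_1=\sum_i\kappa_i=M+H_0-\binom N2$. Also $v_1^\dagger v_1=N$ and $v_2^\dagger\K v_2=N-a_0^\dagger a_0$. This proves \eqref{first}.

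\begin{Lemma}\label{exchange}
We have $[\kappa_1,\kappa_2+\pi_{12}]=0$.
\end{Lemma}

\begin{proof}
First let $N=2$, and consider polynomials of degree $d$. The matrix of $\kappa_1$ is symmetric and all its column sums equal $d$, so it commutes with $h$. By \eqref{tth}, $\kappa_1+\kappa_2+\pi_{12}=d+h$, which gives the claim.

For general $N$, the commutator is the one just computed plus the sum over $j\ge3$ of
\begin{equation}\label{threebody}
[t_{1j},t_{2j}]+[t_{12},t_{2j}]+[t_{1j},t_{21}+\pi_{12}].
\end{equation}
This expression vanishes by Appendix~\ref{app}.
\end{proof}

\subsection{Yangian relations}

\begin{Proposition}\label{yangian}
The operators $T_{11}=\sA$, $T_{12}=-\sB$, $T_{21}=-\sC$, $T_{22}=-\sD$ satisfy \eqref{rtt}.
\end{Proposition}

\begin{proof}
Work on $\F\otimes W\otimes W$, with $x_1,x_2$ the variables of the two copies of $W$. Write $\pi=\pi_{12}$, $R_1=(z-\kappa_1)^{-1}$ and $R_2=(y-\kappa_2)^{-1}$. By Lemma~\ref{exchange}, $[\kappa_1,\kappa_2]=(\kappa_2-\kappa_1)\pi$. Expanding both sides shows that
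\[
(z-y-\pi)(z-\kappa_1)(y-\kappa_2)=(y-\kappa_2)(z-\kappa_1)(z-y-\pi).
\]
Therefore
\begin{equation}\label{RR}
(z-y)[R_1,R_2]=R_1R_2\pi-\pi R_2R_1 .
\end{equation}

Let $v_i^{(1)}$ and $v_i^{(2)}$ be the map $v_i$, creating the first and the second copy of $W$ respectively. We claim that
\[
\kappa_1v_i^{(2)}=v_i^{(2)}\K,\qquad \kappa_2v_i^{(1)}=v_i^{(1)}\K .
\]
For $i=1$ this holds because $v_1$ is a multiple of an inclusion. For $i=2$ it holds because $t(e_l\otimes e_0)=0$. The adjoint relations hold as well.

Put $\epsilon_{11}=1$ and $\epsilon_{ij}=0$ otherwise. The canonical commutation relations give
\[
v_jv_k^\dagger=v_k^{(2)\dagger}v_j^{(1)}+\epsilon_{jk}.
\]
They also show that $U_{jl}=v_j^{(1)}v_l^{(2)}=v_l^{(2)}v_j^{(1)}$ satisfies $\pi U_{jl}=U_{lj}$. Write $X_{ij}(z)=v_i^\dagger R(z)v_j$ and
\[
Z_{ij}=v_i^\dagger R(z)R(y)v_j=\frac{X_{ij}(y)-X_{ij}(z)}{z-y}.
\]
The relations above yield
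\begin{align*}
X_{ij}(z)X_{kl}(y)&=U_{ik}^\dagger R_1R_2U_{jl}+\epsilon_{jk}Z_{il},\\
X_{kl}(y)X_{ij}(z)&=U_{ik}^\dagger R_2R_1U_{jl}+\epsilon_{il}Z_{kj}.
\end{align*}
Now place \eqref{RR} between $U_{ik}^\dagger$ and $U_{jl}$. Two terms $\epsilon_{kl}Z_{ij}$ cancel on the right, and we obtain
\[
(z-y)[X_{ij}(z),X_{kl}(y)]=X_{il}(z)X_{kj}(y)-X_{il}(y)X_{kj}(z)+(z-y)(\epsilon_{jk}Z_{il}-\epsilon_{il}Z_{kj}).
\]
This is \eqref{rtt} for $T_{ij}=\epsilon_{ij}-X_{ij}$.
\end{proof}

By \eqref{rtt}, each of $\sA,\sB,\sC,\sD$ commutes with itself at different arguments, and
\begin{align}
\sA(z)\sB(y)&=\frac{z-y-1}{z-y}\,\sB(y)\sA(z)+\frac1{z-y}\,\sB(z)\sA(y),\label{AB}\\
\sD(z)\sB(y)&=\frac{z-y+1}{z-y}\,\sB(y)\sD(z)-\frac1{z-y}\,\sB(z)\sD(y).\label{DB}
\end{align}
Relation \eqref{rtt} also shows that $[\sA(z),\sD(y)]$ is symmetric in $z$ and $y$. Hence
\begin{equation}\label{commute}
[\st(z),\st(y)]=0 .
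\end{equation}
So the operators $\sI_n$ commute. They are symmetric because $\K$ is.

Next, let $\LL$ be defined by \eqref{Kdef} with the sum taken over $k\ge0$, and put
\[
\sE(z)=v_2^\dagger(z-\LL)^{-1}v_2 .
\]
Let $\Sh$ be the shift on $\F$ given by $a_k^\dagger\mapsto a_{k+1}^\dagger$. On $N$ particles it is multiplication by $x_1\cdots x_N$. Since $\K$ does not involve the mode $0$, the operator $\sD$ commutes with $a_0$ and $a_0^\dagger$. Since $\K_{nl}\Sh=\Sh\LL_{nl}$, we have
\begin{equation}\label{shift}
\sD(z)\Sh=\Sh\,\sE(z).
\end{equation}

\begin{Lemma}\label{central}
The operator $q(z)=\sE(z-1)\sA(z-1)$ commutes with $\sB(y)$, and
\[
q(z)=\sA(z)\sD(z-1)+\sB(z)\sC(z-1).
\]
\end{Lemma}

\begin{proof}
We have $\LL+1=\K+v_1v_1^\dagger$. The resolvent identity therefore gives
\[
\sE(z-1)=\sD(z)+\sC(z)\sA(z)^{-1}\sB(z).
\]
Setting $y=z-1$ in \eqref{AB} gives $\sB(z)\sA(z-1)=\sA(z)\sB(z-1)$. Thus
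\[
q(z)=\sD(z)\sA(z-1)+\sC(z)\sB(z-1).
\]
This is minus the operator in Theorem~\ref{qdet}.
\end{proof}

\subsection{Jack polynomials give vacuum vectors}

\begin{Lemma}\label{vacuum}
Let $\lambda$ have at most $r$ parts, and put $\mu_i=\lambda_i+2(r-i)$. In $r$ variables,
\begin{equation}\label{AJack}
\sA(z)\,\Delta^2P_\lambda=\prod_{i=1}^r\frac{z-\mu_i-1}{z-\mu_i}\;\Delta^2P_\lambda .
\end{equation}
Moreover $\sA(z)\Omega=(f/p)\,\Omega$ and $\sC(z)\Omega=0$.
\end{Lemma}

\begin{proof}
On multiples of $\Delta$, the first term in \eqref{tpoly} vanishes. Hence
\begin{equation}\label{gauge}
\Delta^{-1}\kappa_i\Delta=x_i\partial_i+\sum_{j\ne i}\frac{x_i-x_j\pi_{ij}}{x_i-x_j},
\end{equation}
and this operator preserves polynomials. Put $Y_i=\kappa_i+\sum_{j<i}\pi_{ij}$. Then $\Delta^{-1}Y_i\Delta=\xi_i$, so the $Y_i$ commute on the ideal generated by $\Delta$. We work on this ideal.

Let $\pi_i=\pi_{i,i+1}$, let $\Sigma$ be the symmetrizer, and let $b_i=(z-Y_i)^{-1}$. From $Y_{i+1}\pi_i=\pi_iY_i+1$ we get $b_{i+1}\pi_i=\pi_ib_i+b_{i+1}b_i$. Also $\pi_i$ commutes with $b_1,\dots,b_{i-1}$. It follows that
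\[
\Sigma\,b_i\prod_{j<i}(1-b_j)\,\Sigma
\]
does not depend on $i$. The sum over $i$ telescopes, so on symmetric polynomials
\[
\sA(z)=1-r\,\Sigma\, b_1=\Sigma\prod_{i=1}^r(1-b_i).
\]
Expanding in $1/z$ and applying Theorem~\ref{jack} proves \eqref{AJack}.

Since $x_1\cdots x_rP_\lambda=P_{\lambda+(1^r)}$, formula \eqref{AJack} gives the eigenvalue on $\Omega$. Finally, by \eqref{gauge}, $\kappa_1$ preserves the ideal generated by $x_1\cdots x_r\Delta$. So $R(z)v_1\Omega$ vanishes at $x_1=0$, which says that $\sC(z)\Omega=0$.
\end{proof}

\subsection{Bethe vectors}

The next lemma assumes that
\begin{equation}\label{Dvac}
\sD(z)\Omega=(g/p)\,\Omega .
\end{equation}
We prove \eqref{Dvac} for all $\sigma$ in Proposition~\ref{decomp}.

\begin{Lemma}\label{bethevectors}
Assume \eqref{Dvac}.
\begin{enumerate}
\item[(a)] $\Psi(y_1,\dots,y_m)$ is a symmetric polynomial of degree at most $r$ in each variable. Its coefficient of $(y_1\cdots y_m)^r$ is $(a_0^\dagger)^m\Omega$.
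\item[(b)] $a_0^m\Psi(y)=m!\prod_ig(y_i)\,\Omega$. In particular, $\Psi(y)\ne0$ if no $y_i$ equals any $\sigma_j-1$.
\item[(c)] The operators $p(z)\sA(z)$ and $p(z)\sD(z)$ preserve $\F_\sigma^m$, and they are polynomial in $z$ there. If polynomials $\tau$ and $Q=\prod(z-y_i)$ satisfy \eqref{baxter}, then $\st(z)\Psi(y)=(\tau/p)\Psi(y)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We use the $\K$-cyclic subspace generated by $v_2\Omega$, as is done for the Benjamin--Ono Lax operator in \cite{MM}. By \eqref{Dvac},
\[
\langle v_2\Omega,R(y)v_2\Omega\rangle=\|\Omega\|^2g(y)/p(y).
\]
Since $\K$ is Hermitian, its eigenvalues on this cyclic subspace are the poles of $g/p$. They lie in $\{0,\sigma_1,\dots,\sigma_r\}$. So $p(y)R(y)v_2\Omega$ is a polynomial of degree $r$, and $\Psi$ is a polynomial of degree at most $r$ in $y_m$. The operators $\sB(y_i)$ commute, so the same holds in each variable. The top coefficient comes from $\sB(y)=a_0^\dagger/y+O(y^{-2})$.

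(b) We have $[a_0,v_1^\dagger]=v_2^\dagger$, and $a_0$ commutes with $\K$. Thus $[a_0,\sB(y)]=\sD(y)$ and $[a_0,\sD(y)]=0$. Also $a_0\Omega=0$. The Leibniz rule gives
\[
a_0^m\,\sB(y_1)\cdots\sB(y_m)\Omega=m!\,\sD(y_1)\cdots\sD(y_m)\Omega .
\]

(c) Put $V(z)=f(z)Q(z-1)+\alpha g(z)Q(z+1)$, and let $\hat y_i$ be the list $y$ with $y_i$ removed. Move $\sA(z)$ and $\sD(z)$ to the right using \eqref{AB} and \eqref{DB}. For distinct $y_i$, this gives the usual formula of the algebraic Bethe ansatz \cite{Fad}:
\begin{equation}\label{aba}
p(z)\st(z)\Psi(y)=\frac{V(z)}{Q(z)}\Psi(y)-\sum_{i=1}^m\frac{V(y_i)}{(z-y_i)Q'(y_i)}\Psi(z,\hat y_i).
\end{equation}
Divide with remainder, $V=\tau Q+\sum_{k<m}c_kz^k$. The $c_k$ and the coefficients of $\tau$ are polynomials in $y$ and $\alpha$. By Lagrange interpolation, \eqref{aba} becomes
\[
\big(p(z)\st(z)-\tau(z)\big)\Psi(y)=\sum_{k<m}c_k\sum_{i=1}^m\frac{y_i^k}{Q'(y_i)}\cdot\frac{\Psi(y)-\Psi(z,\hat y_i)}{z-y_i}.
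\]
Each inner sum is a polynomial in $z$ and $y$, because it is symmetric in $y$ with at most simple poles at $y_i=y_j$. So the identity holds for all $y$. As $\alpha$ is arbitrary, the first assertion follows. If \eqref{baxter} holds, then all $c_k$ vanish.
\end{proof}

\subsection{Decomposition of the Fock space}

Given $\sigma$ and a filling of size $m$, put $\rho_j=s_j+m_j$. This identifies pairs consisting of a gapped partition and a filling with integer sequences
\begin{equation}\label{interlace}
0\le\rho_0<\sigma_1<\rho_1<\dots<\sigma_r<\rho_r .
\end{equation}
With $N=r+m$ and $M=|\sigma|$, we have $\sum\rho_j=N+M$. Let $\Psi_{\sigma,\rho}$ be the value of $\Psi_\sigma$ at the $m$ integers in $\bigcup_j[s_j,\rho_j)$.

\begin{Proposition}\label{decomp}
Formula \eqref{Dvac} holds for all $\sigma$. The vectors $\Psi_{\sigma,\rho}$ form an orthogonal basis of $\F$, and those with given $\sigma$ and $m$ span $\F_\sigma^m$. Moreover,
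\begin{equation}\label{Aeigen}
\sA(z)\Psi_{\sigma,\rho}=\frac{\prod_{j=0}^r(z-\rho_j)}{p_\sigma(z)}\Psi_{\sigma,\rho},\qquad z\,\sE(z)\sA(z)=1 .
\end{equation}
\end{Proposition}

\begin{proof}
We prove all the statements together, by induction on $M$. Let $|\sigma|=M$.

If $M=0$, then $\Omega=1$ and $\K v_2\Omega=0$, so \eqref{Dvac} holds. If $M>0$, then $\Omega=\Sh(\Delta^2P_\lambda)$, and $\Delta^2P_\lambda$ has degree $M-r<M$. Its numbers $\mu_i$ in Lemma~\ref{vacuum} are the $\sigma_j-1$. By \eqref{shift}, \eqref{AJack} and the induction hypothesis $\sE(z)=z^{-1}\sA(z)^{-1}$,
\[
\sD(z)\Omega=\frac1z\prod_{j=1}^r\frac{z-\sigma_j+1}{z-\sigma_j}\,\Omega .
\]
This is \eqref{Dvac}, so Lemma~\ref{bethevectors} applies.

Let $Q$ be the monic polynomial whose roots are the integers in $\bigcup_j[s_j,\rho_j)$. Since $f=\prod_j(z-s_j)$, it solves \eqref{baxter} at $\alpha=0$ with $\tau=\prod_j(z-\rho_j)$. By \eqref{interlace}, none of its roots equals any $\sigma_j-1$. So $\Psi_{\sigma,\rho}\neq0$, and the first formula in \eqref{Aeigen} holds. The eigenvalue determines $\sigma$ and $\rho$, again by \eqref{interlace}. Hence these vectors are orthogonal.

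Delete $\rho_0$ from \eqref{interlace} if it is zero. The sequences with given $N$ and $M$ then become the partitions of $2M+N$ into distinct parts with alternating sum $N$. By Theorem~\ref{sylvester}, their number is the number of partitions of $2M+N$ into $N$ odd parts. This equals $\dim\F_{N,M}$, so we have a basis.

The space $\F_\sigma^m$ is invariant under $\sA(z)$. It is therefore spanned by the basis vectors $\Psi_{\sigma',\rho'}$ that it contains. Since $p_\sigma\sA$ is polynomial on $\F_\sigma^m$, every part of such a $\sigma'$ is a part of $\sigma$. As $|\sigma'|=|\sigma|$, this forces $\sigma'=\sigma$.

Finally, Lemmas~\ref{central} and~\ref{vacuum} give
\[
q(z)\Omega=\frac{f(z)\,g(z-1)}{p(z)\,p(z-1)}\,\Omega=\frac{1}{z-1}\,\Omega .
\]
Since $q$ commutes with $\sB$, it equals $1/(z-1)$ on every $\F_\sigma^m$ with $|\sigma|=M$. This is the second formula in \eqref{Aeigen}.
\end{proof}

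\subsection{The second hierarchy}

\begin{Lemma}\label{second}
The operator $\sP(z)$ acts on $\F_\sigma^m$ by the scalar $\prod_j(1-\sigma_j/z)$.
\end{Lemma}

\begin{proof}
We use induction on $M=|\sigma|$. The case $M=0$ is clear. By its definition, $\sP$ commutes with $a_0^\dagger$ and satisfies $\sP(z)\Sh=\Sh\,\sA(z)\sP(z)$.

For $M>0$, the eigenspace $\bigoplus_N\F_{N,M}$ has a basis consisting of the vectors
\[
\psi=(a_0^\dagger)^k\Sh\Psi_{\sigma',\rho'},\qquad k\ge0,\quad\textstyle\sum_j\rho_j'=M .
\]
Here $|\sigma'|<M$. The induction hypothesis, \eqref{shift} and \eqref{Aeigen} give
\[
\sP(z)\psi=\prod_j\Big(1-\frac{\rho'_j}z\Big)\psi,\qquad \sD(z)\psi=\frac{\prod_j(z-\sigma'_j)}{\prod_j(z-\rho'_j)}\,\psi .
\]
Suppose $\psi$ has a non-zero component in $\F_\sigma^m$. That component has the same $\sD$-eigenvalue, and $p_\sigma\sD$ is polynomial on $\F^m_\sigma$. So every non-zero $\rho'_j$ is a part of $\sigma$. Since $\sum\rho_j'=|\sigma|$, the non-zero $\rho'_j$ are exactly the parts of $\sigma$. Thus $\psi$ lies in a single summand $\F_\sigma^m$, and $\sP$ acts on it by the stated scalar.
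\end{proof}

\subsection{A cyclic vector in each summand}

On $\F_\sigma^m$ we have $\sI_0=r+m-\alpha$. By Lemma~\ref{bethevectors}(c), every joint eigenvalue of $p(z)\st(z)$ on this space is therefore a polynomial of the form
\begin{equation}\label{tauform}
\tau(z)=f(z)+\alpha g(z)-mz^r+(\text{terms of degree}<r).
\end{equation}

\begin{Lemma}\label{cyclic}
Let $\alpha\in\R$. No non-zero joint eigenvector $\psi\in\F_\sigma^m$ of the $\sI_n$ is orthogonal to $(a_0^\dagger)^m\Omega$.
\end{Lemma}

\begin{proof}
We may assume $m\ge1$. The polynomial $F(y)=\langle\psi,\Psi(y)\rangle$ is non-zero, because the values of $\Psi$ span $\F_\sigma^m$. Let $F_0$ be its homogeneous component of highest total degree.

Pair \eqref{aba} with $\psi$. The left side becomes $\tau(z)F(y)$, with $\tau$ as in \eqref{tauform}. Subtract $(f(z)+\alpha g(z))F(y)$ from both sides. Now rescale $z$ and $y$ by a large common factor, and compare the terms of degree $r+\deg F_0$. This gives
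\[
-mz^rF_0(y)=\sum_{i=1}^m\frac{y_i^{r+1}F_0(z,\hat y_i)-z^{r+1}F_0(y)}{z-y_i}.
\]
Put $\zeta=1/z$ and $\zeta_i=1/y_i$. By Lemma~\ref{bethevectors}(a), we may write $F_0(y)=(y_1\cdots y_m)^r\,\Gamma(\zeta_1,\dots,\zeta_m)$ with $\Gamma$ a symmetric polynomial. The equation becomes
\[
\sum_{i=1}^m\frac{\Gamma(\zeta,\hat\zeta_i)-\Gamma(\zeta_1,\dots,\zeta_m)}{\zeta-\zeta_i}=0 .
\]

Suppose $\Gamma$ has degree $k\ge1$ in its first variable, with leading coefficient $\Gamma_k\neq0$. Taking the coefficient of $\zeta^{k-1}$ gives $\sum_i\Gamma_k(\hat\zeta_i)=0$. But this summation is injective on symmetric polynomials in $m-1$ variables. Indeed, it sends the monomial symmetric polynomial of a partition with $\ell\le m-1$ parts to $m-\ell$ times the corresponding one in $m$ variables.

So $\Gamma$ is a non-zero constant. By Lemma~\ref{bethevectors}(a), this constant is $\langle\psi,(a_0^\dagger)^m\Omega\rangle$.
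\end{proof}

\begin{proof}[Proof of parts (1) and (2) of Theorem~\ref{main}]
The decomposition and the dimensions are given by Proposition~\ref{decomp}. The eigenvalues of $\sG_n$ are given by Lemma~\ref{second}. Thus the $\sG_n$ are symmetric, $\sG_1=M$, and the $\sG_n$ commute with each other and with the $\sI_n$. The $\sI_n$ commute by \eqref{commute}, and \eqref{first} was proved above.

By Lemma~\ref{cyclic}, the joint eigenspaces in $\F_\sigma^m$ are one-dimensional, and $(a_0^\dagger)^m\Omega_\sigma$ is a cyclic vector. The $\sG_n$ determine $\sigma$, and $\sI_0$ then determines $m$. So the joint spectrum on $\F$ is simple.

It remains to compute the symbols. Normal ordering a product creates only terms of lower order, so orders add and symbols multiply. The term $n\delta_{nl}$ in \eqref{Kdef} has order $0$. Hence $\sI_n$ has order $n+1$ and symbol $I_n$.

Now let $u$ have finitely many non-zero modes. Since $L(u)=K(u)+uu^*$, the coefficientwise symbol of $\sA(z)$ is
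\[
1-\langle u,(z-K(u))^{-1}u\rangle=\frac{\det(1-L(u)/z)}{\det(1-K(u)/z)}.
\]
The matrix $K(u)$ is $L$ evaluated at the shifted sequence $(u_1,u_2,\dots)$. So the symbol of $\sP(z)$ telescopes to $\det(1-K(u)/z)$, and $\sG_n$ has order $n$ and symbol $G_n$.
\end{proof}

\subsection{Completeness of the Bethe ansatz}

Fix $\sigma$ and $m$. For $\tau$ of the form \eqref{tauform}, the linear map
\[
Q\longmapsto fQ(z-1)+\alpha gQ(z+1)-\tau Q
\]
sends $z^k$ to $(m-k)z^{k+r}$ plus terms of lower degree. Hence there is a unique monic polynomial $Q_\tau$ of degree $m$ whose image has degree less than $r$. Call this image $\varepsilon_\tau$. The coefficients of $Q_\tau$ and $\varepsilon_\tau$ are polynomials in $\alpha$ and the coefficients of $\tau$. In particular, \eqref{baxter} has at most one monic solution of degree $m$, and it has one exactly when $\varepsilon_\tau=0$.

\begin{proof}[Proof of part (4) of Theorem~\ref{main}]
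Fix a filling. Let $\mathcal R\subset\R^m$ be the set of $y$ with $y_{i+1}-y_i>1$ and with $m_j$ coordinates in the $j$-th window. It is open and convex. It is non-empty because $m_j\le w_j$. Following Yang--Yang \cite{YY}, put
\[
\mathcal Y(y)=\sum_iy_i\Big(\log\frac{y_i}\alpha-1\Big)+\sum_{i,j}\omega(|y_i-\sigma_j|)+\sum_{i<k}\omega(y_k-y_i),
\]
where $\omega(d)=(d-1)\log(d-1)-(d+1)\log(d+1)$ for $d\geq1$. We have
\[
\omega'(d)=\log\frac{d-1}{d+1},\qquad \omega''(d)=\frac2{d^2-1}>0 .
\]
So $\mathcal Y$ is strictly convex on $\mathcal R$, and its critical points are the solutions of \eqref{bethe} in $\mathcal R$.

The function $\mathcal Y$ is continuous on the closure of $\mathcal R$. It tends to $+\infty$ as $|y|\to\infty$, since $\omega(d)=O(\log d)$ for large $d$. At a boundary point, some $y_i$ equals $0$ or some argument of $\omega$ equals $1$. The derivative of $\mathcal Y$ along a segment from such a point into $\mathcal R$ is therefore $-\infty$. Hence the minimum is attained inside $\mathcal R$, and it is the only critical point.

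At this point, \eqref{bethe} says that $fQ(z-1)+\alpha gQ(z+1)$ vanishes at the distinct roots of $Q$. So \eqref{baxter} holds for a polynomial $\tau$. No $y_i$ equals any $\sigma_j-1$, so $\Psi(y)$ is a non-zero eigenvector by Lemma~\ref{bethevectors}. Different fillings of size $m$ give different $Q$, and hence different $\tau$, since $Q=Q_\tau$. These eigenvectors are therefore orthogonal, and their number is $\dim\F_\sigma^m$.
\end{proof}

\begin{proof}[Proof of part (3) of Theorem~\ref{main}]
Substitute the commuting coefficients of $p(z)\st(z)|_{\F_\sigma^m}$ for the coefficients of $\tau$ in $Q_\tau$ and $\varepsilon_\tau$. We obtain operators $\widehat Q(z)$ and $\widehat\varepsilon(z)$ on $\F_\sigma^m$ that depend polynomially on $\alpha$. By part (4), $\widehat\varepsilon=0$ for $\alpha>0$, and hence for all $\alpha$. This proves that $Q$ exists, and we have already seen that it is unique.

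Let $x$ run over the $N$ numbers $\sigma_1,\dots,\sigma_r,y_1,\dots,y_m$. Then \eqref{baxter} reads
\[
\frac{\tau(z)}{p(z)}=\prod_x\Big(1-\frac1{z-x}\Big)+\frac\alpha z\prod_x\Big(1+\frac1{z-x}\Big).
\]
The coefficient of $z^{-2}$ is $-\sum x+\binom N2+\alpha N$. Comparing with \eqref{first} gives $E=\sum x-M$, which is \eqref{energy}.

The converse statement is Lemma~\ref{bethevectors}(b),(c). By simplicity of the spectrum, these Bethe vectors form a basis whenever
\[
\prod_{j=1}^r\det\widehat Q(\sigma_j-1)\ne0 .
\]
The left side is a polynomial in $\alpha$. It is non-zero for $\alpha>0$ by part (4), and for $\alpha=0$ by Proposition~\ref{decomp}. So it has only finitely many real zeros, and they are negative.
\end{proof}

\section{On the eigenvalues in special cases}\label{examples}

\subsection{The undeformed equation}

At $\alpha=0$ the Bethe roots are the integers in $\bigcup_j[s_j,\rho_j)$. So \eqref{energy} becomes
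\begin{equation}\label{integer}
E=\sum_{j=0}^r\binom{\rho_j}2-\sum_{j=1}^r\binom{\sigma_j+1}2 .
\end{equation}
The two hierarchies considered in \cite{DE1} are $\operatorname{tr}L(u)^n$ and $\langle e_0,L(u)^ne_0\rangle$. They are the symbols of the coefficients of $-\log(\sA\sP)$ and of $\sE$, up to the factor $1/n$ in the first case. These operators are diagonal in the basis $\Psi_{\sigma,\rho}$, with
\[
\sA(z)\sP(z)=\prod_{j=0}^r\Big(1-\frac{\rho_j}{z}\Big),\qquad \sE(z)=\frac{\prod_{j=1}^r(z-\sigma_j)}{\prod_{j=0}^r(z-\rho_j)} .
\]

Together with \eqref{integer}, this gives $\sG_2\Sh=\Sh(\sG_2+2H_0+2M+N)$. The conserved operator $H_{\min}$ of \cite{CDEP} obeys the same recursion \cite{DE1}. Both operators commute with $a_0^\dagger$ and vanish for $M=0$. Hence $\sG_2=H_{\min}$.

\subsection{A block with two summands}

The space $\F_{3,4}$ has dimension $4$, and the gapped partitions of $4$ are $(4)$ and $(1,3)$.

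The partition $(1,3)$ has one filling of size $1$. Here $\Omega$ is proportional to $a_1^\dagger a_3^\dagger-(a_2^\dagger)^2$, and \eqref{bethe} gives $E=4+\alpha$.

The partition $(4)$ has the three fillings $(2,0)$, $(1,1)$ and $(0,2)$ of size $2$. Their energies at $\alpha=0$ are $1$, $5$ and $11$. The four energies at $\alpha=0$ add up to $21$, in agreement with the trace of $H_0$ in the monomial basis.

\section{Comments and comparison with previous results}\label{comments}

\subsection{Earlier work on the quantum Szeg\H{o} Hamiltonian}

De Clerck--Evnin \cite{DE1} introduced a Lax pair with a quantum correction. They also constructed families of eigenvectors and some conservation laws and ladder operators for $H_0$, and they used the shift $\Sh$ to relate different blocks. The integrality of the spectrum of $H_0$ is the subject of \cite{DE2}, and we claim no novelty for it. We treat $\alpha=0$ only because our proof passes through that case. The contribution here is the Yangian action of Proposition~\ref{yangian} and the resulting solution for $\alpha\ne0$, where the spectrum is no longer integral.

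\subsection{Comparison with the Benjamin--Ono equation}

Nazarov--Sklyanin \cite{NS} obtained the quantum Benjamin--Ono hierarchy from one resolvent entry of a Lax matrix with operator entries, without normal ordering. Our $\sD(z)$ and $\sE(z)$ are objects of the same kind. Mickler--Moll \cite{MM} read off the spectrum of that Lax operator on cyclic subspaces from the poles of this entry. That is the argument used in Lemma~\ref{bethevectors}(a). For $\alpha\neq0$ a single entry does not suffice, and we need all four entries attached to the pair $v_1,v_2$.

\subsection{Comparison with the Haldane--Shastry chain}

Lemma~\ref{exchange} is the basic relation of the degenerate affine Hecke algebra. The passage from that algebra to the Yangian goes back to Drinfeld \cite{Dr}. In the Haldane--Shastry chain, the Yangian multiplets are also indexed by sequences with gaps at least $2$, and their highest vectors are also built from $\Delta^2P_\lambda$ \cite{BGHP}. The Bethe ansatz inside those multiplets is developed in \cite{FLLS}. Our representation differs through the term $\varphi(x_2,x_2)$ in \eqref{tpoly}, and each of our multiplets is infinite-dimensional. For finite-dimensional Yangian modules, results analogous to Lemma~\ref{cyclic} appear in \cite{MTV}.

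\subsection{The truncated and $\beta$-Szeg\H{o} equations}

Biasi--Evnin \cite{BE} introduced a further deformation. Its quantization is $H_\alpha-\beta H^{(1)}$, where $H^{(1)}$ is the part of $H_0$ that does not involve the mode $0$. By \eqref{shift} and \eqref{Aeigen}, $\sA^{(1)}(z)=(z\sD(z))^{-1}$. So $H^{(1)}$ is a polynomial in $M$ and the coefficients of $\sD$, and it preserves each $\F_\sigma^m$.

Consequently every $\sG_n$ commutes with $H_\alpha-\beta H^{(1)}$, for all real $\alpha$ and $\beta$. We do not diagonalize this operator inside $\F^m_\sigma$ when $\beta\ne0$, and we do not know whether it is integrable there.

\appendix
\section{The three-body identity}\label{app}

We show that \eqref{threebody} vanishes, taking $j=3$. Write
\[
c_{ij}=\frac{x_j}{x_j-x_i},\qquad \varphi_{ijk}=\varphi(x_i,x_j,x_k),\qquad t'=t_{21}+\pi_{12}.
\]
Then $c_{ij}+c_{ji}=1$, and \eqref{tpoly} gives
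\begin{align*}
t_{12}\varphi&=c_{12}(\varphi_{223}-\varphi_{213}),& t_{13}\varphi&=c_{13}(\varphi_{323}-\varphi_{321}),\\
t_{23}\varphi&=c_{23}(\varphi_{133}-\varphi_{132}),& t'\varphi&=c_{21}\varphi_{113}+c_{12}\varphi_{213}.
\end{align*}
Composing these formulas, we find
\begin{align*}
t_{13}t_{23}\varphi&=c_{13}c_{23}(\varphi_{333}-\varphi_{332})-c_{13}c_{21}(\varphi_{311}-\varphi_{312}),\\
t_{23}t_{13}\varphi&=c_{13}c_{23}(\varphi_{333}-\varphi_{331})-c_{12}c_{23}(\varphi_{232}-\varphi_{231}),\\
t_{12}t_{23}\varphi&=c_{12}c_{23}(\varphi_{233}-\varphi_{232})-c_{12}c_{13}(\varphi_{233}-\varphi_{231}),\\
t_{23}t_{12}\varphi&=c_{13}c_{23}(\varphi_{333}-\varphi_{313}-\varphi_{332}+\varphi_{312}),\\
t_{13}t'\varphi&=c_{13}c_{23}(\varphi_{333}-\varphi_{331})+c_{13}c_{32}(\varphi_{233}-\varphi_{231}),\\
t't_{13}\varphi&=c_{13}c_{21}(\varphi_{313}-\varphi_{311})+c_{12}c_{23}(\varphi_{313}-\varphi_{312}).
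\end{align*}
The alternating sum of these six lines is \eqref{threebody} applied to $\varphi$. It equals
\[
(c_{12}c_{23}-c_{12}c_{13}+c_{13}c_{32})\,(\varphi_{233}-\varphi_{231}-\varphi_{313}+\varphi_{312}).
\]
The first factor is zero, because
\[
c_{12}(c_{23}-c_{13})=\frac{x_2x_3}{(x_3-x_2)(x_3-x_1)}=-c_{13}c_{32}.
\]

\end{document}
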